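\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\adj}{adj}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\TT}{\mathfrak t}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{The canonical trace in codimension two and a conjecture of Herzog}
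\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=S/I$ be a Cohen--Macaulay ring of codimension two and type $n$. Herzog conjectured that the trace of its canonical module is generated by the minors of size $n-1$ of the Hilbert--Burch matrix. We disprove this for every $n\geq 3$ and in every characteristic, already for Artinian rings in two variables. We prove that the conjecture is always true up to integral closure in $S$, and we obtain the missing generators from the quadratic equations of the Rees algebra of $I$.

The conjectured formula holds exactly in type at most two and for all monomial ideals. As applications, we classify the nearly Gorenstein rings of codimension two and bound the residue from below in terms of the type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a Cohen--Macaulay local or positively graded ring with canonical module $\omega_R$. The images of all homomorphisms $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, the \emph{canonical trace}. Its zero set is the non-Gorenstein locus of $R$. Following Herzog, Hibi and Stamate \cite{HHS1}, the ring is called \emph{nearly Gorenstein} if $\mm\subseteq\tr(\omega_R)$, and the length $\res(R)$ of $R/\tr(\omega_R)$ is called its \emph{residue}.

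One would like to read the canonical trace from a free resolution. In \cite{HHS2} this is done for numerical semigroup rings with three generators. In the non-Gorenstein case such a ring is defined by the maximal minors of a $2\times 3$ matrix, and the entries of that matrix generate the trace. The residue formula and the classification results of \cite[Section 2]{HHS2} rest on this fact.

The natural setting for such a formula is codimension two. Let $S$ be a regular local ring or a positively graded polynomial ring, and let $R=S/I$ be Cohen--Macaulay, with $I$ of height two. Then $I$ is generated by the maximal minors of an $(n+1)\times n$ matrix $A$, where $n$ is the type of $R$. Ficarra, Herzog, Stamate and Trivedi \cite{FHST} proved that
\begin{equation}\label{eq:conj}
\tr(\omega_R)=I_{n-1}(A)R
\end{equation}
when $R$ is generically Gorenstein. Herzog conjectured that \eqref{eq:conj} holds without this hypothesis, which in particular would cover the Artinian rings. The conjecture is the subject of Ficarra's paper \cite{F}. There it is confirmed in several cases, and the nearly Gorenstein monomial ideals of height two are classified. To our knowledge the general case has remained open.

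In this paper we settle the conjecture. It is false in every type $n\geq 3$, and it is true in every type up to integral closure. We now describe the results section by section. Put $J=I_{n-1}(A)$, and let $\TT\subseteq S$ be the preimage of $\tr(\omega_R)$.

In Section~\ref{sec:HB} we determine generators for $\TT$. By Proposition~\ref{prop:formula}, one has to add to $J$ a list of $n$ elements for each quadratic equation of the Rees algebra of $I$ that does not follow from the linear ones.

In Section~\ref{sec:closure} these elements turn out to be eigenvalues of matrices of rank at most two with entries in $J$. This gives Theorem~\ref{thm:closure}: for every $I$,
$$
\TT I=JI \qquad\text{and}\qquad J\subseteq\TT\subseteq\overline{J},
$$
where $\overline J$ is the integral closure of $J$ in $S$. It follows that
$$
\res(R)\geq\binom{n-2+d}{d},\qquad d=\dim S,
$$
see Corollary~\ref{cor:residue}. Thus in codimension two the residue bounds the type. Example~\ref{ex:codim3} shows that this fails in codimension three.

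Section~\ref{sec:true} contains two cases in which \eqref{eq:conj} holds exactly: rings of type two (Proposition~\ref{prop:type2}) and arbitrary monomial ideals (Theorem~\ref{thm:monomial}). We do not claim priority for those instances of these statements that are covered by \cite{F}. Together with Theorem~\ref{thm:closure}, the first one classifies all nearly Gorenstein rings of codimension two (Corollary~\ref{cor:NG}).

In Section~\ref{sec:false} we construct the counterexamples. The basic one, Theorem~\ref{thm:example}, is a product of two complete intersections and is defined over every field. From it we obtain in Theorem~\ref{thm:all} counterexamples of every type $n\geq 3$, including Artinian quotients of $K[x,y]$ whose residue differs from the conjectured value by an arbitrarily large amount.

\section{The canonical trace and the Hilbert--Burch matrix}
\label{sec:HB}

Unless stated otherwise, $(S,\nn)$ is a regular local ring, or a positively graded polynomial ring over a field with its graded maximal ideal. The ideal $I\subset S$ has height two, is graded in the second case, and $R=S/I$ is Cohen--Macaulay. Vectors are columns, $e_j$ denotes a standard basis vector, and $x\cdot y=x^Ty$.

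Let $n+1$ be the minimal number of generators of $I$. By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, the minimal free resolution of $R$ is
\begin{equation}\label{eq:HB}
0\longrightarrow S^n\stackrel{A}{\longrightarrow}S^{n+1}\stackrel{f^T}{\longrightarrow}S\longrightarrow R\longrightarrow 0.
\end{equation}
Here $A$ has columns $a_1,\dots,a_n$ with entries in $\nn$, and $f$ is the vector of signed maximal minors, defined by
$$
f\cdot x=\det(x,a_1,\dots,a_n)\qquad\text{for } x\in S^{n+1}.
$$
Conversely, if the maximal minors of an $(n+1)\times n$ matrix with entries in $\nn$ generate an ideal of height two, then \eqref{eq:HB} is exact.

We set $J=I_{n-1}(A)$, with $I_0(A)=S$. This is a Fitting ideal of $I$, so it does not depend on the choice of $A$. Laplace expansion gives $I\subseteq J$. Hence, if $\TT$ denotes the preimage of $\tr(\omega_R)$ in $S$, formula \eqref{eq:conj} says that $\TT=J$.

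The module $\omega_R=\Ext^2_S(R,S)$ is the cokernel of $A^T$. So $R$ has type $n$, and a homomorphism $\omega_R\to R$ is an element of the kernel of $A\colon R^n\to R^{n+1}$. Therefore $\TT$ is generated by the entries of the vectors in the module
$$
V=\{v\in S^n: Av\in IS^{n+1}\}.
$$

For $i=1,\dots,n$ we define an alternating matrix $\Delta_i$ of size $n+1$ by
$$
x^T\Delta_i\,y=\det(x,a_1,\dots,a_{i-1},y,a_{i+1},\dots,a_n).
$$
Up to sign, its entries off the diagonal are the minors of size $n-1$ of $A$ that omit column $i$. Thus the entries of $\Delta_1,\dots,\Delta_n$ generate $J$.

\begin{Lemma}\label{lem:cramer}
For $v\in S^n$ and $x,y\in S^{n+1}$ one has
\begin{enumerate}
\item[(a)] $\Delta_iAv=v_if$ for $i=1,\dots,n$;
\item[(b)] $(f\cdot x)\,y-(f\cdot y)\,x=\sum_{i=1}^n(x^T\Delta_i\,y)\,a_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By definition $\Delta_ia_i=f$ and $\Delta_ia_k=0$ for $k\neq i$. This gives (a). Part (b) is Cramer's rule for the vector $y$ and the matrix $(x,a_1,\dots,a_n)$.
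\end{proof}

Let $B$ be a square matrix of size $n+1$ over $S$ with $f^TBf=0$. Since \eqref{eq:HB} is exact, there is a unique vector $v(B)\in S^n$ with
\begin{equation}\label{eq:vB}
A\,v(B)=Bf.
\end{equation}
The entries of $Bf$ lie in $I$, so $v(B)\in V$. Conversely, if $v\in V$, then $Av=Bf$ for some $B$, and $f^TBf=f^TAv=0$. Hence $B\mapsto v(B)$ is a surjective $S$-linear map onto $V$.

Let $Q$ be the module of quadratic forms in $X=(X_0,\dots,X_n)^T$ over $S$ that vanish at $f$. Let $Q_0\subseteq Q$ be generated by the products $(a_i\cdot X)X_j$. These are the degree two parts of the defining ideals of the Rees algebra and of the symmetric algebra of $I$. The quotient $Q/Q_0$ is the kernel of $\Sym^2(I)\to I^2$, studied by Simis and Vasconcelos \cite{SV}.

\begin{Proposition}\label{prop:formula}
Choose matrices $B_1,\dots,B_s$ such that the forms $X^TB_kX$ lie in $Q$ and generate $Q/Q_0$. Then
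$$
\TT=J+\big(v(B_k)_i:\ 1\leq k\leq s,\ 1\leq i\leq n\big).
$$
In particular $J\subseteq\TT$, with equality if $\Sym^2(I)\cong I^2$ under the natural map.
\end{Proposition}

\begin{proof}
The map $B\mapsto X^TBX$ sends the module of matrices with $f^TBf=0$ onto $Q$, and its kernel consists of the alternating matrices. So this module is generated by the $B_k$, the matrices $yx^T-xy^T$, and the matrices $a_iu^T$, where $x,y,u\in S^{n+1}$.

By Lemma~\ref{lem:cramer}(b), the entries of $v(yx^T-xy^T)$ are the elements $x^T\Delta_iy$. As $x$ and $y$ vary, they generate $J$. Finally, $v(a_iu^T)=(u\cdot f)e_i$ has its entries in $I\subseteq J$.
\end{proof}

\section{The integral closure of the canonical trace}
\label{sec:closure}

The additional generators in Proposition~\ref{prop:formula} need not lie in $J$, as we shall see. The next theorem is the form of Herzog's conjecture that holds in general.

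\begin{Theorem}\label{thm:closure}
For every Cohen--Macaulay ideal $I\subset S$ of height two one has
$$
\TT I=JI\qquad\text{and}\qquad J\subseteq\TT\subseteq\overline J.
$$
Moreover, each entry $t$ of a vector in $V$ satisfies an equation
$$
t^2-\sigma_1t+\sigma_2=0\qquad\text{with }\sigma_1\in J,\ \sigma_2\in J^2.
$$
\end{Theorem}

\begin{proof}
Let $v=v(B)\in V$. Multiplying \eqref{eq:vB} by $\Delta_i$ and using Lemma~\ref{lem:cramer}(a), we obtain
\begin{equation}\label{eq:eigen}
(\Delta_iB)\,f=v_if.
\end{equation}
The entries of $\Delta_iB$ lie in $J$, and those of $f$ generate $I$. Hence $v_iI\subseteq JI$. This shows $\TT I\subseteq JI$, and the reverse inclusion follows from $J\subseteq\TT$.

Over the fraction field of $S$, the matrix $\Delta_i$ annihilates the $n-1$ independent vectors $a_k$ with $k\neq i$. So $\Delta_iB$ has rank at most two. Its characteristic polynomial is therefore
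$$
Z^{n-1}(Z^2-\sigma_1Z+\sigma_2),
$$
where $\sigma_1\in J$ is its trace and $\sigma_2\in J^2$ is the sum of its principal minors of size two. By \eqref{eq:eigen}, $v_i$ is a root of this polynomial. Thus either $v_i=0$, and there is nothing to prove, or $v_i$ is a root of the quadratic factor. In both cases $v_i\in\overline J$. Since $\overline J$ is an ideal, $\TT\subseteq\overline J$.
\end{proof}

\begin{Corollary}\label{cor:closed}
Formula \eqref{eq:conj} holds whenever $J$ is integrally closed, for instance when $J$ is a radical ideal.
\end{Corollary}

\begin{Remark}
Let $S$ be a regular local ring of dimension two with infinite residue field, and let $I$ be $\nn$-primary and integrally closed. Huneke and Swanson \cite{HS} proved that $J$ is then Lipman's adjoint ideal $\adj(I)$, which is integrally closed. So in this case $\tr(\omega_{S/I})=\adj(I)/I$.
\end{Remark}

We turn to the residue. Below, $\ell$ denotes length.

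\begin{Corollary}\label{cor:residue}
Let $S$ be local of dimension $d$, and let $R$ have type $n$.
\begin{enumerate}
\item[(a)] One has $\TT\subseteq\nn^{n-1}$. Consequently $\res(R)\geq\binom{n-2+d}{d}$.
\item[(b)] If $R$ is Artinian, then $\res(R)\leq\ell(S/J)\leq 2\res(R)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The entries of $A$ lie in $\nn$, so $J\subseteq\nn^{n-1}$. The powers of $\nn$ are integrally closed, because $S$ is regular. Now apply Theorem~\ref{thm:closure}, and note that $\ell(S/\nn^{n-1})=\binom{n-2+d}{d}$.

(b) Here $d=2$. We may assume $n\geq2$, so that $J$ and $\TT$ are $\nn$-primary. The first inequality follows from $J\subseteq\TT$. By Theorem~\ref{thm:closure} the two ideals have the same multiplicity. Every $\nn$-primary ideal $\mathfrak a$ of $S$ satisfies
$$
\ell(S/\mathfrak a)\leq e(\mathfrak a)\leq 2\,\ell(S/\mathfrak a).
$$
The left inequality holds since $S$ is Cohen--Macaulay, and the right one is Lech's inequality \cite{L}.\end{proof}

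The bound in (a) is attained for every $n$ when $d=2$. Indeed, if $I=\nn^n$, then $J=\nn^{n-1}=\TT$. In higher codimension there is no bound of this kind.

\begin{Example}\label{ex:codim3}
Let $P=K[[x,y,z]]$ with maximal ideal $\nn$, and let $G$ be an $\nn$-primary ideal such that $P/G$ is Gorenstein. By \cite{BE}, the number $\mu(G)$ of generators of $G$ can be arbitrarily large. Put $R=P/\nn G$. Its socle contains $G/\nn G$, so its type is at least $\mu(G)$.

Let $a,b\in\nn$. Multiplication by $a$ maps $\omega_R$ into the submodule $0:_{\omega_R}G\cong\omega_{P/G}\cong P/G$. Multiplication by $b$ defines a map $P/G\to R$. The composite has $ab$ in its image. Hence $\nn^2R\subseteq\tr(\omega_R)$, and $\res(R)\leq4$ for all these rings.
\end{Example}

\section{Rings of type two and monomial ideals}
\label{sec:true}

The case of type two does not require codimension two. The following statement is shown for domains in \cite[Corollary 3.4]{HHS1}. The proof below uses the natural involution of $\Hom_R(\omega_R,R)$, which for Artinian rings appears in the work of Ananthnarayan \cite{A}.

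\begin{Proposition}\label{prop:type2}
Let $R$ be any Cohen--Macaulay local or positively graded ring of type two with a canonical module. Then $\tr(\omega_R)$ is generated by the entries of a minimal presentation matrix of $\omega_R$. In particular, \eqref{eq:conj} holds for $n\leq2$.
\end{Proposition}

\begin{proof}
Let $w_1,w_2$ generate $\omega_R$. Let $L$ be the ideal generated by the coefficients of all relations $\alpha w_1+\beta w_2=0$. We must show that $L=\tr(\omega_R)$.

If $(\alpha,\beta)$ and $(\alpha',\beta')$ are two relations, then $\alpha\beta'-\alpha'\beta$ annihilates $w_1$ and $w_2$. It is therefore zero, as $\omega_R$ is faithful. So each relation $(\alpha,\beta)$ defines a homomorphism $\omega_R\to R$ with $w_1\mapsto\beta$ and $w_2\mapsto-\alpha$. Thus $L\subseteq\tr(\omega_R)$.

Conversely, let $\varphi\in\Hom_R(\omega_R,R)$. The map $w\mapsto\varphi(w)w_2$ is an endomorphism of $\omega_R$. Since $\End_R(\omega_R)=R$, it is multiplication by some $\gamma\in R$. Then $\gamma w_1-\varphi(w_1)w_2=0$, so $\varphi(w_1)\in L$. By symmetry $\varphi(w_2)\in L$.

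In the situation of \eqref{eq:conj}, the presentation matrix for $n=2$ is the image of $A^T$. For $n=1$ both sides of \eqref{eq:conj} equal $R$.
\end{proof}

We can now describe the nearly Gorenstein rings of codimension two, with no assumption on their localizations.

\begin{Corollary}\label{cor:NG}
Let $S$ be a regular local ring and $R=S/I$ a Cohen--Macaulay ring, with $I$ of height two. Then $R$ is nearly Gorenstein if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $I$ is a complete intersection;
\item[(ii)] $I$ is generated by the maximal minors of a $3\times2$ matrix whose entries generate $\nn$.
\end{enumerate}
In case {\em (ii)} one has $\dim R\leq4$.
\end{Corollary}

\begin{proof}
Case (i) is the case $n=1$. If $n\geq3$, then $\TT\subseteq\nn^2$ by Corollary~\ref{cor:residue}, so $R$ is not nearly Gorenstein. If $n=2$, then $\TT=I_1(A)$ by Proposition~\ref{prop:type2}, and this ideal contains $\nn$ exactly in case (ii). In that case $\nn$ has six generators, so $\dim S\leq 6$.
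\end{proof}

For monomial ideals the Hilbert--Burch matrix is encoded by a tree, as observed by Bruns and Herzog \cite{BH2}. We recall this description in the course of the next proof.

\begin{Theorem}\label{thm:monomial}
Let $S$ be a polynomial ring over a field $K$, and let $I\subset S$ be a Cohen--Macaulay monomial ideal of height two. Then $\TT=J$.
\end{Theorem}

\begin{proof}
Let $u_0,\dots,u_n$ be the minimal monomial generators of $I$. Over the fraction field of $S$ put $e_j'=e_j/u_j$. The syzygies of $I$ are generated by the vectors $\lcm(u_j,u_k)(e_j'-e_k')$, so we may choose the columns of $A$ among them. The $n$ chosen columns are linearly independent. Hence the corresponding pairs $\{j,k\}$ are the edges of a graph without cycles, that is, of a tree on $\{0,\dots,n\}$. For an edge $\epsilon=\{j,k\}$ we write
$$
m_\epsilon=\lcm(u_j,u_k),\qquad a_\epsilon=\pm m_\epsilon(e_j'-e_k').
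$$
The vector $f$ is a nonzero scalar multiple of $(u_0,\dots,u_n)^T$.

For any two vertices $j,k$ and any monomial $M$, the unique expression of $M(e_j'-e_k')$ in terms of the columns is $\sum\pm(M/m_\epsilon)a_\epsilon$. Here the sum runs over the edges of the path from $j$ to $k$. Taking $M=\lcm(u_j,u_k)$, and then $M=u_ju_k$ together with Lemma~\ref{lem:cramer}(b), we see that for every edge $\epsilon$ on this path
\begin{equation}\label{eq:path}
m_\epsilon\ \text{ divides }\ \lcm(u_j,u_k),\qquad\text{and}\qquad u_ju_k/m_\epsilon\in J.
\end{equation}

The module $V$ is multigraded. So it suffices to consider a vector $v\in V$ with entries $v_\epsilon=\lambda_\epsilon M/m_\epsilon$, where $M$ is a monomial and $\lambda_\epsilon\in K$. Write $Av=M\sum_j\kappa_je_j'$ with $\kappa_j\in K$. As $v\in V$, we have $M/u_j\in I$ whenever $\kappa_j\neq0$.

Fix an edge $\epsilon$ with $\lambda_\epsilon\neq0$. Its removal splits the tree into two parts $C$ and $C'$. The sum of the $\kappa_j$ over either part is $\pm\lambda_\epsilon$. Hence there are vertices $p\in C$ and $p'\in C'$ with $M/u_p,\,M/u_{p'}\in I$. Choose vertices $q,q'$ such that both $u_pu_q$ and $u_{p'}u_{q'}$ divide $M$.

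By \eqref{eq:path}, we have $v_\epsilon\in J$ as soon as $u_ju_k$ divides $M$ for some $j\in C$ and $k\in C'$. If $q\in C'$ or $q'\in C$, we are done. So assume that $p,q\in C$ and $p',q'\in C'$. We claim that the end points $j,k$ of $\epsilon$ have the required property.

Let $x$ be a variable. Since $I$ has height two, there is a vertex $r$ such that $x$ does not divide $u_r$. By symmetry we may assume $r\in C$. Then $\epsilon$ lies on the paths from $r$ to $p'$ and from $r$ to $q'$. By \eqref{eq:path},
$$
\deg_xm_\epsilon\leq\deg_xu_{p'}\qquad\text{and}\qquad\deg_xm_\epsilon\leq\deg_xu_{q'}.
$$
It follows that
$$
\deg_x(u_ju_k)\leq2\deg_xm_\epsilon\leq\deg_x(u_{p'}u_{q'})\leq\deg_xM.
$$
This holds for each variable, which proves the claim.
\end{proof}

\section{The counterexamples}
\label{sec:false}

By Propositions~\ref{prop:formula} and \ref{prop:type2}, a counterexample to \eqref{eq:conj} needs at least four generators and a quadratic relation among them that does not come from their syzygies. The simplest candidate is a product $(\alpha_1,\alpha_2)(\gamma_1,\gamma_2)$, with the relation
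$$
(\alpha_1\gamma_1)(\alpha_2\gamma_2)=(\alpha_1\gamma_2)(\alpha_2\gamma_1).
$$
We take for $\alpha_1,\alpha_2,\gamma_1,\gamma_2$ the four maximal minors of a generic $3\times4$ matrix.

Let $K$ be any field. Let $S$ be the standard graded polynomial ring over $K$ in the twelve coordinates of four vectors
$$
p_i=(p_{i1},p_{i2},p_{i3})^T,\qquad q_j=(q_{j1},q_{j2},q_{j3})^T\qquad(i,j=1,2).
$$
We write $[a,b,c]=(a\times b)\cdot c$ for the determinant of three vectors, and we use the identity
\begin{equation}\label{eq:cross}
(a\times b)\times(c\times d)=[a,b,d]\,c-[a,b,c]\,d.
\end{equation}
Put
$$
\alpha_i=[p_i,q_1,q_2],\qquad\gamma_j=[p_1,p_2,q_j],\qquad r_{ij}=p_i\times q_j.
$$
Let $A$ be the $4\times3$ matrix whose rows are the transposes of $r_{11},r_{12},r_{21},r_{22}$.

\begin{Theorem}\label{thm:example}
The ideal $I=(\alpha_1,\alpha_2)(\gamma_1,\gamma_2)$ is Cohen--Macaulay of height two, with Hilbert--Burch matrix $A$. The element $\alpha_1p_{21}$ belongs to $\TT$ but not to $I_2(A)$. In particular,
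$$
\tr(\omega_{S/I})\neq I_2(A)\,(S/I).
$$
\end{Theorem}

\begin{proof}
By \eqref{eq:cross} we have $r_{i1}\times r_{i2}=\alpha_ip_i$. Hence the maximal minors of $A$ are
$$
[r_{11},r_{12},r_{2j}]=\alpha_1\gamma_j\quad\text{and}\quad[r_{21},r_{22},r_{1j}]=-\alpha_2\gamma_j\qquad(j=1,2),
$$
and they generate $I$. The polynomials $\alpha_1,\alpha_2,\gamma_1,\gamma_2$ are irreducible and pairwise non-associate. So both factors of $I$ have height two, and so does $I$. This proves the first assertion.

Let $v=\alpha_1p_2$. Then
$$
r_{1j}\cdot v=-\alpha_1\gamma_j\in I\qquad\text{and}\qquad r_{2j}\cdot v=0.
$$
Thus $v\in V$, and its first entry $t=\alpha_1p_{21}$ lies in $\TT$.

Suppose that $t\in I_2(A)$. Up to sign, the minors of size two of $A$ are the coordinates of the cross products of two of its rows. We give $S$ two gradings. The $\ZZ^4$-grading records the degrees in the vectors $p_1,p_2,q_1,q_2$. The $\ZZ^3$-grading records the degrees in the first, second and third coordinates. The element $t$ has degrees $(1,1,1,1)$ and $(2,1,1)$. All the minors are homogeneous for both gradings and have the same total degree as $t$. So $t$ is a $K$-linear combination of those minors that have the same two degrees as $t$. These are the first coordinates of
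\begin{align*}
w&=r_{11}\times r_{22}=\alpha_1p_2+\gamma_1q_2,\\
w'&=r_{12}\times r_{21}=-\alpha_1p_2+\gamma_2q_1,
\end{align*}
where we used \eqref{eq:cross} again. Hence there are $\lambda,\lambda'\in K$ with
$$
\alpha_1p_{21}=\lambda(\alpha_1p_{21}+\gamma_1q_{21})+\lambda'(-\alpha_1p_{21}+\gamma_2q_{11}).
$$
Among the three polynomials $\alpha_1p_{21}$, $\gamma_1q_{21}$ and $\gamma_2q_{11}$, the monomial $p_{11}p_{22}q_{13}q_{21}$ occurs only in the second, and the monomial $p_{11}p_{22}q_{11}q_{23}$ occurs only in the third. Therefore $\lambda=\lambda'=0$, a contradiction.

The last assertion follows because $I\subseteq I_2(A)$.
\end{proof}

\begin{Remark}
The integral dependence in Theorem~\ref{thm:closure} can be seen directly here. Put $t'=\alpha_2p_{11}$. Applying \eqref{eq:cross} to $r_{22}\times r_{11}$ gives $w=\alpha_2p_1+\gamma_2q_1$. So $t+t'$ is the first coordinate of $w-w'$, and it lies in $J$. Also
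$$
tt'=(\alpha_1p_{11})(\alpha_2p_{21})\in J^2.
$$
Thus $t$ is a root of $Z^2-(t+t')Z+tt'$.
\end{Remark}

\begin{Remark}
The coordinates of $r_{11}$ and $r_{22}$ involve disjoint sets of variables and generate an ideal of height four. So at each minimal prime of $I$ some entry of $A$ is a unit, and there $S/I$ has type at most two. Hence the generically Gorenstein hypothesis of \cite{FHST} cannot be relaxed to the hypothesis that the type be generically at most two. This is in contrast with Proposition~\ref{prop:type2}.
\end{Remark}

It remains to treat the other types, and to pass to Artinian rings.

\begin{Theorem}\label{thm:all}
Let $K$ be a field and $n\geq3$.
\begin{enumerate}
\item[(a)] There is a graded Cohen--Macaulay ideal $I$ of height two in a polynomial ring over $K$ such that the quotient has type $n$ and $\TT\neq J$.
\item[(b)] If $K$ is infinite, such an ideal exists in $K[x,y]$. It can be chosen to be generated by forms of one degree, and such that the difference $\ell(S/J)-\res(S/I)$ exceeds any given number.
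\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By induction on $n$ we construct a positively graded polynomial ring $S$, an $(n+1)\times n$ matrix $A$ over $S$, and a vector $v\in S^n$ with the following properties:
\begin{enumerate}
\item[(1)] the entries of $A$ are homogeneous of degree $2$, and $I=I_n(A)$ has height two;
\item[(2)] $Av\in IS^{n+1}$, and $v_1$ is homogeneous of degree $2(n-1)$;
\item[(3)] $v_1\notin I_{n-1}(A)$.
\end{enumerate}
For $n=3$ these are provided by Theorem~\ref{thm:example}. Given $S$, $A$ and $v$ for $n$, adjoin new variables $z,u_0,\dots,u_n$ of degree $2$. With $u=(u_0,\dots,u_n)^T$, put
$$
A'=\begin{pmatrix}A&u\\0&z\end{pmatrix},\qquad v'=\begin{pmatrix}zv\\0\end{pmatrix}.
$$
The maximal minors of $A'$ generate the ideal $I'=(zI,\,f\cdot u)$. A prime containing $I'$ contains $I$ or $(z,f\cdot u)$, so $I'$ has height two. The entries of $A'v'$ lie in $zI\subseteq I'$. The substitution $z\mapsto1$, $u\mapsto0$ maps $I_n(A')$ into $I_{n-1}(A)$ and $zv_1$ to $v_1$. Hence $zv_1\notin I_n(A')$. This completes the induction.

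(b) Start with $S,A,v$ as in (a). Let $z_1,\dots,z_N$ be the variables of $S$, and put $D=2(n-1)$. Fix an integer $c\geq(D+1)^N$. We consider the homomorphisms $\theta\colon S\to K[x,y]$ that send each $z_i$ to a form of degree $c\deg z_i$. They are parametrized by an affine space. We claim that a general $\theta$ has the following two properties.

First, $\theta$ is injective on the graded component $S_D$. This is an open condition. It is satisfied by
$$
z_i\mapsto x^{k_i}y^{c\deg z_i-k_i},\qquad k_i=(D+1)^{i-1},
$$
since this map sends distinct monomials of degree $D$ to distinct monomials.

Second, the forms in $\theta(I)$ have no common zero on the projective line over the algebraic closure of $K$. Indeed, evaluation at a fixed nonzero point $(x,y)$ is a surjective linear map from the parameter space onto affine $N$-space. So the $\theta$ for which that point is a common zero form a subset of codimension two. As the point moves on the projective line, these subsets fill a closed subset of codimension at least one.

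Since $K$ is infinite, some $\theta$ defined over $K$ has both properties. By the second one, $\bar A=\theta(A)$ is the Hilbert--Burch matrix of an $(x,y)$-primary ideal $\bar I$, generated by $n+1$ forms of degree $2cn$. By (2), the element $\theta(v_1)$ belongs to the ideal $\TT$ of $\bar I$. It has the same degree as the minors of size $n-1$ of $\bar A$. If it belonged to the ideal of these minors, it would be a $K$-linear combination of them. By the first property the same would hold for $v_1$ and the minors of $A$, contradicting (3). So $\TT\neq J$ for $\bar I$.

Finally, substitute $x^k,y^k$ for $x,y$. This base change is free of rank $k^2$, so it commutes with the formation of $V$, $\TT$ and $J$. It multiplies the positive number $\ell(\TT/J)=\ell(S/J)-\res(S/I)$ by $k^2$.
\end{proof}

Localizing at the graded maximal ideal gives counterexamples over regular local rings. Adjoining variables to the rings in (b) gives counterexamples in every dimension. Thus Herzog's formula holds for all Cohen--Macaulay rings of codimension two and type $n$ if and only if $n\leq2$.

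For Artinian rings, Theorem~\ref{thm:all} and Corollary~\ref{cor:residue} show that the supremum of the ratios $\ell(S/J)/\res(R)$ is larger than $1$ and at most $2$. We do not know its value.

\begin{Question}
What is the smallest constant $C$ such that $\ell(S/J)\leq C\res(R)$ for all Artinian quotients $R$ of a two-dimensional regular local ring $S$?
\end{Question}

\end{document}
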